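\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{realb}{Real Bounds}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\om}{\omega}

\begin{document}

\title{Complex Bounds for Critical Circle Maps via Harmonic Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yampolsky's theorem that critical circle maps of
Epstein class have complex a priori bounds for every irrational rotation
number. It uses only the real bounds and the maximum principle for harmonic
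measure. Small and large partial quotients are treated alike, and no
parabolic dynamics is needed.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{critical circle map} is a real-analytic orientation preserving
homeomorphism $f$ of $\R/\Z$ whose only critical point is a cubic point at
$0$. The model examples are the Arnold maps
$x\mapsto x+\theta-\frac1{2\pi}\sin 2\pi x$. Throughout the paper the rotation
number $\rho$ of $f$ is irrational, so that $f$ can be renormalized infinitely
many times \cite{La}.

De Faria \cite{dF} carried Sullivan's renormalization theory \cite{S} over to
this setting. The theory rests on \emph{complex a priori bounds}, which say
that deep renormalizations extend to holomorphic pairs of definite modulus.
De Faria obtained them for $\rho$ of bounded type. Yampolsky \cite{Y}, adapting
his work with Lyubich \cite{LY}, removed the restriction on $\rho$ for maps of
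Epstein class, and de Faria and de Melo \cite{dFdM2} extended his argument to
all analytic maps. Recently Levin \cite{Le} found a soft proof of Sullivan's
bounds. It concerns unimodal maps and requires bounded combinatorics.

Our purpose is to give a simpler proof of Yampolsky's theorem.

\begin{thm}\label{main}
Every critical circle map of Epstein class with irrational rotation number has
complex a priori bounds. More precisely, for each $\mu>0$ there is
$N=N(\mu)$, independent of the map, such that all renormalizations of level
$n\ge m_0+N$ extend to holomorphic commuting pairs of modulus greater than $\mu$.
\end{thm}

Here $m_0$ is a level by which the real bounds have set in and the critical
point looks cubic, see \S\ref{cube}. As in \cite{Y}, the theorem is deduced
from the cubic growth of the renormalizations,
\[
|w|^3\le C\bigl(1+|\mathcal R^nf(w)|\bigr)
\]
with an absolute $C$. The precise statement is Proposition~\ref{key}.

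The proof of this estimate is simplified in two places. First, in \cite{Y} and
\cite{dFdM2} a large partial quotient is a separate case. There the return map
is compared with a parabolic map, its complex fixed points are located, and the
Denjoy--Wolff theorem is combined with a compactness argument. We replace all
of this by Lemma~\ref{cascade}, which takes a few lines and holds for every
partial quotient. Second, those proofs cover cube roots of hyperbolic disks by
unions of other disks, once for the returns to a given level and once for the
change of level. Here one inequality between harmonic measures,
Lemma~\ref{root}(a), serves both purposes, and it has to be checked only on
the real line.

The real bounds are the only estimate from dynamics that we quote. The Appendix
verifies the topological clauses in the definition of a holomorphic pair.

\medskip
\noindent{\bf Credits.} The overall plan is that of \cite{LY,Y}: bound the
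univalent part of a return map linearly, by following a backward orbit until it
leaves a disk and then applying the Schwarz Lemma. The use of that lemma in slit
planes is due to Sullivan \cite{S}. Its form \eqref{loewner} is the classical
lemma of L\"owner. The pull-back in Lemma~\ref{root}(a) is essentially the one
by which Petersen \cite{P} passes from one puzzle piece to the next.

\section{Preliminaries}

\subsection{Notation}
We write $[a,b]$ and $(a,b)$ for the intervals with endpoints $a,b$ in either
order, and $|J|$ for the length of an interval $J$. The upper half-plane is
$\HH$, the open half-disk in $\HH$ with diameter $J$ is $D(J)$, and
$\C_J=(\C\setminus\R)\cup J$. The letters $c,C$ denote positive absolute
constants which may change from line to line. We write $A\asymp B$ if
$cB\le A\le CB$.

A \emph{Pick map} will mean a univalent map $g:\HH\to\HH$. It is \emph{real on}
an open interval $J$ if it extends analytically across $J$ with real values. In
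that case it increases on $J$ and extends by reflection to a univalent map of
$\C_J$. By the identity theorem, if $g$ agrees on a subinterval of $J$ with a
real-analytic function $J\to\R$, then $g$ is real on $J$ and agrees with that
function on all of $J$.

\subsection{Harmonic measure}
The harmonic measure of an interval $J$ at $z\in\HH$ is
\[
\om(z,J)=\frac1\pi\int_J\frac{\operatorname{Im}z}{|z-t|^2}\,dt .
\]
It is the angle under which $J$ is seen from $z$, divided by $\pi$. Thus
\begin{equation}\label{dist}
D(J)=\{z:\om(z,J)>1/2\},\qquad \dist(z,J)\le |J|/\om(z,J).
\end{equation}

\begin{lem}\label{max}
Let $g$ be a Pick map and let $J,J'$ be bounded intervals. Suppose that
$\liminf_{z\to t}\om(g(z),J')\ge\kappa>0$ for all but finitely many $t\in J$.
Then $\om(g(z),J')\ge\kappa\,\om(z,J)$ on $\HH$. In particular, if $g$ is real
on $\inter J$ and maps it into $J'$, then
\begin{equation}\label{loewner}
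\om(g(z),J')\ge\om(z,J).
\end{equation}
\end{lem}

\begin{proof}
The function $\om(g(z),J')-\kappa\,\om(z,J)$ is bounded and harmonic. Its lower
limit is nonnegative at all but finitely many boundary points, so it is
nonnegative by the maximum principle.
\end{proof}

\begin{lem}\label{outside}
Let $L\subset E$ be intervals such that $E\setminus L$ has two components, each
of length at least $\epsilon|E|$. If $z\in\HH\setminus D(E)$, then for every
interval $J\subset E$,
\[
\om(z,J)\ge(1+1/\epsilon)^{-2}\,\frac{|J|}{|E|}\,\om(z,L).
\]
\end{lem}

\begin{proof}
For $t\in L$ and $s\in E$ we have $|z-t|\ge\epsilon|E|$, and hence
$|z-s|\le(1+1/\epsilon)|z-t|$. Now compare the averages of the integrand over
$J$ and over $L$.
\end{proof}

\begin{lem}\label{sector}
Let $L$ be an interval with an endpoint at $0$, and let $A\ge1$. If
$\pi/4\le\arg w\le3\pi/4$ and $0<|w|\le A|L|$, then $\om(w,L)\ge1/(20A)$.
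\end{lem}

\begin{proof}
Integrate over the subinterval of length $|w|/A$ adjacent to $0$. On it
$|w-t|\le2|w|$, while $\operatorname{Im}w\ge|w|/\sqrt2$.
\end{proof}

\subsection{Real commuting pairs}
Let $F$ be the lift of $f$ with $0<F(0)<1$. Let $\rho=[a_0,a_1,\dots]$ have
convergents $p_m/q_m$, so that $q_{m+1}=a_mq_m+q_{m-1}$. The homeomorphisms
$f_m=F^{q_m}-p_m$ of $\R$ commute, and $f_{m+1}=f_m^{a_m}\circ f_{m-1}$. Put
\[
v_m=f_m(0),\qquad I_m=[0,v_m],\qquad b_m=f_m^{-1}(0),\qquad
e_m=f_m^{-1}(v_{m+1}).
\]
The renormalization of $f$ of level $n$ is the commuting pair
$(\eta,\xi)=(f_{n+1}|I_n,\,f_n|I_{n+1})$, rescaled by $1/|I_n|$. We shall
work without rescaling.

By Poincar\'e's theorem, the points $F^i(0)+l$ with $i,l\in\Z$ are ordered like
the numbers $i\rho+l$. Let $\delta_m=|q_m\rho-p_m|$, so that
$\delta_{m-1}=a_m\delta_m+\delta_{m+1}$. Up to a reflection, $f_m$ corresponds
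to translation by $-\delta_m$, and the points
\begin{equation}\label{order}
v_m,\quad v_{m+2},\quad 0,\quad v_{m+1},\quad b_m,\quad e_m,\quad v_{m-1}
\end{equation}
correspond to $-\delta_m$, $-\delta_{m+2}$, $0$, $\delta_{m+1}$, $\delta_m$,
$\delta_m+\delta_{m+1}$, $\delta_{m-1}$. So they lie on the line in the order
listed, the last two coinciding if $a_m=1$. In the same way
\begin{equation}\label{comb}
f_m^{-j}([0,e_m])\subset I_{m-1}\qquad\text{for } 0\le j<a_m .
\end{equation}
For $m\ge2$ put
\[
T_m=(v_m,v_{m-1})\ \subset\ \hat T_m=(e_{m-1},v_{m-1}).
\]
If $0<i<q_m$, then both $i\rho$ and $(i-q_m)\rho$ are at distance at least
$\delta_{m-1}$ from $\Z$. It follows that $\hat T_m$ contains no point
$F^i(0)+l$ with $0<i<q_m$. In particular $f_m^{-1}$ is analytic on $T_m$. Both
endpoints of $T_m$ are critical values of $f_m$.

The following theorem is due to \'Swi\c atek and Herman \cite{Sw,H}. See
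\cite[\S3]{dFdM1} and \cite[\S2.1, \S3]{GMM}.

\begin{realb}
There is an absolute constant $K>1$ such that for every critical circle map
with irrational rotation number and all sufficiently large $m$,
\begin{equation}\label{real}
K^{-1}|I_m|\le|I_{m+1}|\le K|I_m|,\qquad f_m'\le K\ \text{ on } I_{m-1}.
\end{equation}
\end{realb}

The second inequality is the usual $C^1$ bound for the renormalizations.
The interval $I_{m-1}$ contains the disjoint intervals $I_{m+1}$ and
$[b_m,e_m]=f_m^{-1}(I_{m+1})$. So \eqref{real} gives
$|I_{m-1}|\ge(1+1/K)|I_{m+1}|$, and the lengths $|I_m|$ decay at an absolute
exponential rate.

\subsection{Holomorphic commuting pairs}
We use the definition of \cite{dF,Y}. An extension of
$(\eta,\xi)=(f_{n+1}|I_n,f_n|I_{n+1})$ to a \emph{holomorphic commuting pair}
is given by $\R$-symmetric topological disks $\Delta,D,U,V$ with the following
properties, where $J_X$ stands for $X\cap\R$.
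\begin{itemize}
\item[(H1)] $\bar D,\bar U,\bar V\subset\Delta$, \ $\bar U\cap\bar V=\{0\}$, \
$I_n\setminus\{0\}\subset U$, and $I_{n+1}\setminus\{0\}\subset V$.
\item[(H2)] $\eta$ maps $U$ conformally onto $\Delta\cap\C_{\eta(J_U)}$, and
$\xi$ maps $V$ conformally onto $\Delta\cap\C_{\xi(J_V)}$.
\item[(H3)] $\eta$ and $\xi$ extend holomorphically to $D$ and commute there.
Their composition $\nu$ is a three-fold covering
$D\to\Delta\cap\C_{\nu(J_D)}$ branched only at $0$.
\item[(H4)] The sets $U\setminus D$, $V\setminus D$, $D\setminus U$,
$D\setminus V$ are nonempty and connected.
\end{itemize}
The \emph{modulus} of the pair is the supremum of the moduli of the annuli in
$\Delta$ which separate $D\cup U\cup V$ from $\partial\Delta$.

\begin{defn}
The map $f$ has \emph{complex a priori bounds} if there are $M$ and $\mu>0$
such that all its renormalizations of level $n>M$ have such extensions of
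modulus greater than $\mu$.
\end{defn}

\subsection{Epstein class}

\begin{defn}
The map $f$ is of \emph{Epstein class} if for some $k\ge2$ the restrictions
$f_k^{-1}|T_k$ and $f_{k+1}^{-1}|T_{k+1}$ extend to Pick maps $g_k$ and
$g_{k+1}$.
\end{defn}

In \cite{Y} the two maps of a pair are required to have the form $h\circ Q$,
where $Q$ is a cubic polynomial and $h^{-1}$ is univalent in a slit plane. This
implies our condition, since a branch of $Q^{-1}$ is a Pick map. Our condition
also holds if the inverse branches of $F$ itself extend to Pick maps, as they
do for the Arnold maps.

For $m>k$ define Pick maps recursively by
\begin{equation}\label{rec}
g_{m+1}=g_{m-1}\circ g_m^{a_m}.
\end{equation}
The points $f_m^{-j}(0)$, $0\le j\le a_m$, lie in
$[0,v_{m-1})\subset T_m\cap T_{m-1}$. By induction, $g_{m+1}$ agrees with
$f_{m+1}^{-1}$ near $0$, and therefore on $T_{m+1}$.

\subsection{Cube root}\label{cube}
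We now split off from $g_m$ its last cube root. For $j=k,k+1$ write
$f_j=v_j+\lambda_jQ_j$, where $\lambda_j>0$ and $Q_j(x)=x^3+O(x^4)$. Choose
$r>0$ and $\R$-symmetric univalent maps $\phi_j$ of $B=\{|w|<r\}$ such that
\begin{equation}\label{phi}
Q_j(\phi_j(w))=w^3,\qquad |\phi_j(w)-w|\le|w|/10 .
\end{equation}
Then $|Q_j(x)|\le2|x|^3$ for real $|x|\le r/2$, and $\phi_j$ changes arguments
by less than $\pi/12$. Define $Q_m$ and $\phi_m$ for all $m\ge k$ by
periodicity of period two. Define Pick maps $\psi_m$ by
\begin{equation}\label{recpsi}
\psi_j(z)=(z-v_j)/\lambda_j\quad(j=k,k+1),\qquad
\psi_{m+1}=\psi_{m-1}\circ g_m^{a_m}\quad(m>k).
\end{equation}
Let $j\in\{k,k+1\}$ have the parity of $m$. The map $f_j\circ f_m^{-1}$ is the
inverse of $F^{q_m-q_j}$ up to an integer translation, so it is analytic on
$\hat T_m$. The induction used for \eqref{rec} therefore gives
\begin{equation}\label{psireal}
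\psi_m \text{ is real on }\hat T_m,\qquad \psi_m=Q_m\circ f_m^{-1}\text{ there}.
\end{equation}
Also $g_m=(g_j\circ\psi_j^{-1})\circ\psi_m$. By the identity theorem applied to
the first factor,
\begin{equation}\label{local}
g_m(z)=\phi_m\bigl(\psi_m(z)^{1/3}\bigr)\qquad\text{whenever }|\psi_m(z)|<r^3 .
\end{equation}
Here we take the branch of the cube root which is real on the half-line from
$0$ containing $I_{m-1}$.

{\it From now on $m_0\ge k+2$ is fixed so that \eqref{real} holds and
$|I_m|<r/2$ for all $m\ge m_0-1$.}

\section{Outline of the proof}

\subsection{Main Lemma}
The maps $\psi_n$ grow at most linearly.

\begin{lem}\label{lin}
There is an absolute constant $c_0\in(0,1)$ such that for all $n\ge m_0+3$ and
all $z\in\HH$ with $|z|<c_0|I_{m_0}|$,
\[
|\psi_n(z)|\le C|I_n|^2\,(|z|+|I_n|).
\]
\end{lem}

The lemma is proved in \S\ref{proof}. There we attach to each level $m$ an
interval $E_m$ and a subinterval $L_m$ lying well inside it. As long as the
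points $g_{m+2}(z)$ stay in the half-disks $D(E_m)$, the next one sees
$L_{m+1}$ under a definite angle. The first point which falls outside its
half-disk is thus at a definite height above the real line, and a single
application of \eqref{loewner} finishes the estimate.

Once $n-m_0$ exceeds an absolute constant, the bound in Lemma~\ref{lin} is less
than $r^3$. Then \eqref{local} applies, and we obtain the following.

\begin{prop}[Cubic estimate]\label{key}
There is an absolute $N_0$ such that for $n\ge m_0+N_0$ and $z$ as in
Lemma~\ref{lin},
\[
\left(\frac{|g_n(z)|}{|I_n|}\right)^3\le C\left(1+\frac{|z|}{|I_n|}\right).
\]
\end{prop}

\subsection{Proof of Theorem~\ref{main}}\label{deduce}
Take a large $R$, and put $\Delta=\{|z|<R|I_n|\}$ and
$\Omega_j=\Delta\cap\C_{T_j}$ for $j=n,n+1$. Then $T_j\subset\Delta$. Let
$n-m_0$ be large in terms of $R$, so that in particular
$R|I_n|<c_0|I_{m_0}|$. Lemma~\ref{lin} and Proposition~\ref{key} give, after
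reflection,
\begin{equation}\label{small}
|\psi_j|\le CR|I_n|^3<r^3\ \text{ on }\Delta\cap\C_{\hat T_j},\qquad
|g_j|\le CR^{1/3}|I_n|\ \text{ on }\Omega_j .
\end{equation}
Set $U=g_{n+1}(\Omega_{n+1})$ and $V=g_n(\Omega_n)$, with $\eta=g_{n+1}^{-1}$ on
$U$ and $\xi=g_n^{-1}$ on $V$. This gives (H2). For large $R$ we have
$\bar U,\bar V\subset\Delta$. The real traces $f_j^{-1}(T_j)$ contain
$I_{j-1}\setminus\{0\}$, and $I_{n+1}\subset I_{n-1}$. By \eqref{local}, $U$ and
$V$ lie in the two opposite sectors $|\arg(\pm z)|\le5\pi/12$. Hence
$\bar U\cap\bar V=\{0\}$.

Since $g_n(T_{n+1})=(0,e_n)\subset\hat T_{n+1}$, the map
$\Psi=\psi_{n+1}\circ g_n$ is univalent on $\Omega_{n+1}$. By \eqref{small},
$|\Psi|\le CR|I_n|^3<r^3$ there. On $T_{n+1}$ it equals
$Q_{n+1}\circ(f_n\circ f_{n+1})^{-1}$, so it vanishes at the point
$f_n(v_{n+1})\in T_{n+1}$. Put
\[
D=\phi_{n+1}\bigl(\{w:w^3\in\Psi(\Omega_{n+1})\}\bigr),\qquad
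\nu=\Psi^{-1}\circ Q_{n+1}:D\to\Omega_{n+1}.
\]
Then $\nu$ is a three-fold covering branched only at $0$, and it extends
$f_n\circ f_{n+1}$ from $J_D=(b_{n+1},b_n)$. On $D$ define $\eta=g_n\circ\nu$
and $\xi=g_{n+1}\circ\nu$. These maps extend $f_{n+1}$ and $f_n$, they send $D$
into $V$ and $U$ respectively, and $\eta\circ\xi=\xi\circ\eta=\nu$. In the
Appendix we check that the definitions of $\eta$ and $\xi$ agree on the overlaps
of the domains, and that (H4) holds.

Finally, $D\cup U\cup V$ lies in the disk $|z|\le CR^{1/3}|I_n|$. This completes
(H1) and shows that the modulus is at least $\frac1{2\pi}\log(R^{2/3}/C)$, which
exceeds $\mu$ for a suitable $R=R(\mu)$. \qed

\begin{rem}
For a fixed $\mu$, all four domains have diameter comparable with $|I_n|$. The
level $m_0$ depends only on the onset of the real bounds and on $r/|I_k|$. Both
are uniform over compact families of analytic pairs, such as the classes
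$\mathcal E_s$ of \cite{Y}, so on such a class $M$ depends only on $s$. For a
critical point of any odd order $d$ the proof is the same, with $d$-th roots and
with constants depending on $d$.
\end{rem}

\section{Proof of Lemma~\ref{lin}}\label{proof}

\subsection{The basic inequality}
Throughout this section $m\ge m_0$. Put
\[
L_m=f_m^{-1}\bigl([v_m,\,v_{m+1}/2]\bigr),\qquad E_m=[v_{m+2}/2,\,e_m].
\]
The interval $L_m$ has an endpoint at $0$. By \eqref{order},
\[
I_{m+1}\subset[0,b_m]\subset L_m\subset[0,e_m]\subset E_m\cap I_{m-1},
\qquad \inter E_m\subset\hat T_{m+1}.
\]
One component of $E_m\setminus L_m$ is half of $I_{m+2}$. The other lies in
$I_{m-1}$ and is mapped by $f_m$ onto half of $I_{m+1}$. By \eqref{real}, these
two components, as well as $L_m$ and $E_m$, have length $\asymp|I_m|$. So
Lemma~\ref{outside} applies to $L_m\subset E_m$ with an absolute $\epsilon$.

From \eqref{comb} and \eqref{loewner} we get, for all $z\in\HH$,
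\begin{equation}\label{through}
\om(g_m^j(z),I_{m-1})\ge\om(z,L_m)\qquad(0\le j<a_m).
\end{equation}

\begin{lem}\label{root}
For all $z\in\HH$,
\[
\text{\rm(a)}\ \ \om(g_{m+1}(z),L_{m+1})\ge c\,\om(z,E_m),\qquad
\text{\rm(b)}\ \ \om(g_{m+2}(z),L_m)\ge c\,\om(z,E_m).
\]
\end{lem}

\begin{proof}
(a) We check the hypothesis of Lemma~\ref{max}. The point $v_{m+1}$ divides
$E_m$ in two. On the part $(v_{m+2}/2,v_{m+1})$ the map $g_{m+1}$ is real, with
image $\inter L_{m+1}$.

Let $t$ lie in the other part $(v_{m+1},e_m)$. Then $x=f_{m+1}^{-1}(t)$ lies in
$(0,b_m)$, on the side of $0$ opposite to $I_m$, and $\psi_{m+1}(t)=Q_{m+1}(x)$
by \eqref{psireal}. So the cube root in \eqref{local} has argument $\pi/3$ or
$2\pi/3$ at $t$. By \eqref{phi}, as $z\to t$ the value $g_{m+1}(z)$ tends to a
point $w\ne0$ with
\[
\pi/4\le\arg w\le3\pi/4,\qquad |w|\le2|x|\le2|I_{m-1}|\le C|L_{m+1}| .
\]
Lemma~\ref{sector} gives $\om(w,L_{m+1})\ge c$, as required.

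(b) Write $g_{m+2}=g_m\circ g_{m+1}^{a_{m+1}-1}\circ g_{m+1}$. Apply (a), then
\eqref{through} at level $m+1$, and then \eqref{loewner} to the map
$g_m:I_m\to[0,b_m]\subset L_m$.
\end{proof}

\subsection{Cascades of any length}
An orbit of $g_{m+2}$ may leave $D(E_m)$ at a moment about which we know
nothing. This does no harm: whenever it happens, the point sees $L_{m+2}$ under
a definite angle, and $L_{m+2}$ can be pulled back for all the remaining time.

\begin{lem}\label{cascade}
If $z\in D(E_m)$ and $0\le j<a_{m+2}$, then $\om(g_{m+2}^j(z),E_m)\ge c$.
\end{lem}

\begin{proof}
We may assume that $g_{m+2}^j(z)\notin D(E_m)$. Let $w=g_{m+2}^i(z)$,
$1\le i\le j$, be the first point of the orbit outside $D(E_m)$. By
Lemma~\ref{root}(b), $\om(w,L_m)\ge c$. Since
$L_{m+2}\subset I_{m+1}\subset E_m$ and $|L_{m+2}|\asymp|E_m|$,
Lemma~\ref{outside} gives $\om(w,L_{m+2})\ge c$. Now \eqref{through} yields
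\[
\om(g_{m+2}^j(z),E_m)\ge\om(g_{m+2}^{j-i}(w),I_{m+1})\ge\om(w,L_{m+2})\ge c.
\qedhere
\]
\end{proof}

\subsection{The inductive step}
Fix $z\in\HH$ and write $z_m=g_{m+2}(z)$. The next two lemmas treat the cases
in which $z_m$ does and does not lie in $D(E_m)$.

\begin{lem}\label{in}
If $z_m\in D(E_m)$, then $\om(z_{m+1},L_{m+1})\ge c$ and
$|\psi_{m+3}(z)|\le C|I_m|^3$.
\end{lem}

\begin{proof}
Let $w=g_{m+2}^{a_{m+2}-1}(z_m)$. Then $\om(w,E_m)\ge c$ by
Lemma~\ref{cascade}. By \eqref{rec} and \eqref{recpsi}, $z_{m+1}=g_{m+1}(w)$ and
$\psi_{m+3}(z)=\psi_{m+1}(w)$. The first claim follows from
Lemma~\ref{root}(a).

By \eqref{psireal}, $\psi_{m+1}$ is real on $\inter E_m$ and maps it into
$Q_{m+1}(L_{m+1}\cup[0,b_m])$. This interval contains $0$ and has length at most
$C|I_m|^3$. The second claim follows from \eqref{loewner} and \eqref{dist}.
\end{proof}

\begin{lem}\label{out}
If $z_m\notin D(E_m)$ and $n\ge m+3$, then
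$|\psi_n(z)|\le C|I_n|^2|I_m|\,/\,\om(z_m,L_m)$.
\end{lem}

\begin{proof}
Let $J=f_{m+2}^{-1}(I_n)$. Since $I_n\subset I_{m+2}\cup I_{m+3}$, we have
$J\subset[0,e_{m+2}]\subset I_{m+1}\subset E_m$. Hence $|J|\ge|I_n|/K$ by
\eqref{real}, and Lemma~\ref{outside} gives
\[
\om(z_m,J)\ge c\,\frac{|I_n|}{|I_m|}\,\om(z_m,L_m).
\]
By \eqref{rec} and \eqref{recpsi}, $\psi_n=\Phi\circ g_{m+2}$ for some Pick map
$\Phi$. Both $\psi_n$ and $g_{m+2}$ are real on $\inter I_n$. So $\Phi$ is real
on $\inter J$ and maps it into $J'=Q_n([0,b_n])$. This interval contains $0$ and
has length at most $C|I_n|^3$. By \eqref{loewner} and \eqref{dist},
\[
|\psi_n(z)|=|\Phi(z_m)|\le|J'|+\frac{|J'|}{\om(z_m,J)}
\le\frac{2|J'|}{\om(z_m,J)} .
\]
The two displays together prove the lemma.
\end{proof}

\subsection{End of the proof}
The point $0$ is at distance $\asymp|I_m|$ from both ends of $E_m$. Choose $c_0$
so that the disk $|z|<c_0|I_{m_0}|$ has its real trace in $E_{m_0}$. Given $z$
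and $n$ as in Lemma~\ref{lin}, we then have $z\in D(E_{m_0})$. Let $l$ be the
largest index in $[m_0,n-3]$ with $z\in D(E_l)$. Either $l=n-3$ or
$z\notin D(E_{l+1})$. In both cases
\[
|I_l|\le C(|z|+|I_n|).
\]
If $z_{n-3}\in D(E_{n-3})$, then $|\psi_n(z)|\le C|I_n|^3$ by Lemma~\ref{in},
and we are done.

Otherwise let $m$ be the first index in $[l,n-3]$ with $z_m\notin D(E_m)$. Then
$\om(z_m,L_m)\ge c$: for $m=l$ this is Lemma~\ref{root}(b), and for $m>l$ it is
Lemma~\ref{in} applied to $z_{m-1}$. Since $I_m\subset I_l\cup I_{l+1}$,
Lemma~\ref{out} gives
\[
|\psi_n(z)|\le C|I_n|^2|I_m|\le C|I_n|^2|I_l|\le C|I_n|^2(|z|+|I_n|).
\]
This proves Lemma~\ref{lin}. \qed

\appendix
\section{Topology of the Holomorphic Pair}

We keep the notation of \S\ref{deduce} and write $X^+=X\cap\HH$.

\subsection{Overlaps}
On $U$ we have $Q_{n+1}=\psi_{n+1}\circ g_{n+1}^{-1}$, and on $D$ we have
$Q_{n+1}=\psi_{n+1}\circ g_n\circ\nu$. The map $\psi_{n+1}$ is injective on
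$\C_{\hat T_{n+1}}$. Hence the two definitions of $\eta$ agree on $U\cap D$, and
a point of $U$ lies in $D$ exactly when its $\eta$-image lies in
$g_n(\Omega_{n+1})$. This last set has the same intersection with
$\Omega_{n+1}$ as $V$ does.

We could equally have built $D$ and $\nu$ from $\psi_n\circ g_{n+1}$ and $Q_n$.
Indeed $g_{n+1}(T_{n+1})\subset\hat T_n$, because
$\delta_n+\delta_{n+1}<\delta_{n-1}+\delta_n$. The result is the same. In either
construction a branch of $(\nu-\nu(0))^{1/3}$ maps the domain conformally onto
$\{w:\nu(0)+w^3\in\Omega_{n+1}\}$, and the inverse of this map is determined by
its germ at $0$. So the preceding argument applies to $\xi$ as well, and
\begin{equation}\label{overlap}
U\cap D=g_{n+1}(\Omega_{n+1}\cap V),\qquad V\cap D=g_n(\Omega_n\cap U).
\end{equation}

\subsection{Boundary values}
Let $Y_m=\HH\cup\inter E_m$. The description of the boundary values in the proof
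of Lemma~\ref{root} shows that $g_{m+1}:Y_m\to Y_{m+1}$ and $g_{m+2}:Y_m\to Y_m$
are continuous and injective, and that the set where each of them takes real
values is an interval. These properties pass to compositions. Since
$g_{m+3}=g_{m+1}\circ g_{m+2}^{a_{m+2}-1}\circ g_{m+2}$, induction gives them
for $g_{m+2}:Y_{m_0}\to Y_m$, for all $m\ge m_0$.

In particular, for $j=n,n+1$ the map $g_j$ is a homeomorphism of
$\overline{\Delta^+}$ onto its image. It takes real values exactly on
$\overline{T_j}$. Otherwise, by reflection, it would continue $f_j^{-1}$
analytically across a critical value of $f_j$. Thus each of $U^+$ and $V^+$ is a
Jordan domain bounded by a real interval and a crosscut of $\Delta^+$.

\subsection{Connectedness}
It follows that $\Delta^+\setminus V^+$ is connected and accumulates at every
point of $J_\Delta\setminus J_V$. The set $\Omega_{n+1}\setminus V$ is the union
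of $\Delta^+\setminus V^+$, its mirror image, and the interval $(v_n,0]$. So it
is connected. Likewise $\Omega_n\setminus U$ is connected, the interval now
being $[0,v_{n-1})$. By \eqref{overlap}, $U\setminus D$ and $V\setminus D$ are
homeomorphic images of these two sets.

Finally, $\nu^{-1}(T_{n+1})$ is a star with six rays issuing from $0$, which
cuts $D$ into six cells. By \eqref{overlap}, each of $U\cap D$ and $V\cap D$
consists of one real ray, without the point $0$, and the two cells adjacent to
it. So each of $D\setminus U$ and $D\setminus V$ consists of $0$, five rays and
four cells, and is connected. This proves (H4).

\begin{thebibliography}{dFdM2}

\bibitem[dF]{dF} E. de Faria, \emph{Asymptotic rigidity of scaling ratios for
critical circle mappings}, Ergodic Theory Dynam. Systems {\bf 19} (1999),
995--1035.

\bibitem[dFdM1]{dFdM1} E. de Faria and W. de Melo, \emph{Rigidity of critical
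circle mappings I}, J. Eur. Math. Soc. {\bf 1} (1999), 339--392.

\bibitem[dFdM2]{dFdM2} E. de Faria and W. de Melo, \emph{Rigidity of critical
circle mappings II}, J. Amer. Math. Soc. {\bf 13} (2000), 343--370.

\bibitem[GMM]{GMM} P. Guarino, M. Martens and W. de Melo, \emph{Rigidity of
critical circle maps}, Duke Math. J. {\bf 167} (2018), 2125--2188;
arXiv:1511.02792.

\bibitem[H]{H} M. Herman, \emph{Conjugaison quasi-sym\'etrique des
hom\'eomorphismes du cercle \`a des rotations}, manuscript, 1988.

\bibitem[La]{La} O. E. Lanford, \emph{Renormalization group methods for circle
mappings}, in: Nonlinear Evolution and Chaotic Phenomena, Plenum, 1988.

\bibitem[Le]{Le} G. Levin, \emph{A simple proof of Sullivan's complex bounds},
arXiv:2601.21326 (2026).

\bibitem[LY]{LY} M. Lyubich and M. Yampolsky, \emph{Dynamics of quadratic
polynomials: complex bounds for real maps}, Ann. Inst. Fourier {\bf 47} (1997),
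1219--1255.

\bibitem[P]{P} C. L. Petersen, \emph{Local connectivity of some Julia sets
containing a circle with an irrational rotation}, Acta Math. {\bf 177} (1996),
163--224.

\bibitem[S]{S} D. Sullivan, \emph{Bounds, quadratic differentials, and
renormalization conjectures}, AMS Centennial Publications, Vol. II, 1992,
417--466.

\bibitem[Sw]{Sw} G. \'Swi\c atek, \emph{Rational rotation numbers for maps of
the circle}, Comm. Math. Phys. {\bf 119} (1988), 109--128.

\bibitem[Y]{Y} M. Yampolsky, \emph{Complex bounds for critical circle maps},
arXiv:math/9510219; published in modified form in Ergodic Theory Dynam. Systems
{\bf 19} (1999), 227--257.

\end{thebibliography}

\end{document}
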